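\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\affT}{\mathrm{Aff}(\TT)}
\newcommand{\horg}{\mathrm{Hor}(\Gamma)}
\newcommand{\bT}{\partial^{*}\TT}
\newcommand{\bG}{\partial^{*}\Gamma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Renewal theory for arbitrary random walks on the oriented tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a probability measure that generates a non-exceptional closed subgroup $\Gamma$ of the affine group of a homogeneous tree. We describe all the accumulation points at infinity of the potential kernel
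\[ g*U=g*\sum_{n=0}^{\infty}\mu^{(n)}, \]
with no regularity or moment hypothesis on $\mu$. The limit at the fixed end is always zero. Non-zero limits exist if and only if $\mu$ passes an explicit integral test, and they then form a single $\Gamma$-orbit. We give a necessary and sufficient condition for the kernel to extend continuously to the boundary, show that it can fail for a finitely supported symmetric measure, and determine the groups on which it never fails.

\emph{Key words:} Random walk, renewal theory, affine group, tree, singular measure, Hardy inequality
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $U$ be the potential measure of a transient random walk with law $\mu$ on a locally compact group. The renewal problem asks for the vague limits of the translates $g*U$ as $g$ leaves every compact set. On Abelian groups the answer is known for every $\mu$ (cf.\ \cite{PS}). On non-unimodular groups there may be infinitely many limits, and the theory developed by L.~\'Elie \cite{El} assumes that $\mu$ is \emph{spread out}: some convolution power of $\mu$ is not singular with respect to the Haar measure.

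We are concerned with the group $\affT$ of isometries of a homogeneous tree that fix an end $\omega$, whose random walks were first studied by D.~Cartwright, V.~Kaimanovich and W.~Woess \cite{CKW}. S.~Brofferio \cite{Br} proved that on its non-exceptional subgroups the kernel $g*U$ extends continuously to the boundary, with value $0$ at $\omega$, and she computed the other boundary values. Her theorem assumes that $\mu$ is spread out and satisfies moment conditions, of order $2+\eps$ in the centered case. For some subgroups, such as $\mathrm{Aff}(\mathbb{Q}_p)$, she removed the first assumption at the ends other than $\omega$. Singular measures can behave differently from spread out ones: J.~Brieussel, R.~Tanaka and T.~Zheng \cite{BTZ} found a finitely generated dense subgroup of $\affT$ whose Poisson boundary is a space of configurations rather than a space of ends.

In this paper we solve the renewal problem on these groups for every $\mu$ (Theorems \ref{A} and \ref{B}). The limit at $\omega$ is always zero. The moment hypotheses are replaced by a necessary and sufficient condition for the existence of a non-zero limit; when the height is centered with finite variance, it is exactly a moment of order $2$. The continuous extension, on the other hand, is false in general. What holds for all $\mu$ is that the kernel converges \emph{up to a rotation}, and that Brofferio's measure is the average of its limits. The convergence of a series decides whether the rotation is needed.

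The paper is organized as follows.

In Section 1 we fix the notation and state the results.

In Section 2 we prove a Hardy inequality on the tree, which takes the place of the regularity of $\mu$, and collect estimates on the height of the walk. Two proofs that use only fluctuation theory are postponed to the Appendix.

In Section 3 we determine the limit measures and then their periods.

\section{Random walks on the oriented tree}

\subsection{The tree and its affine group}

We refer to \cite{CKW} and \cite[Section 1]{Br} for the facts in this sub-section. Let $\TT$ be the homogeneous tree of degree $q+1\ge3$, with distance $d$ and a fixed end $\omega$, and let $\bT=\partial\TT\setminus\{\omega\}$. The father of a vertex is its neighbor towards $\omega$. We write $x\wedge y$ for the nearest common ancestor and $C_x$ for the cone formed by $x$ and its descendants. The height $\phi:\TT\to\ZZ$ increases by one from father to son, and $\phi(g)=\phi(gx)-\phi(x)$ defines a homomorphism $\affT\to\ZZ$. An affinity $g$ multiplies the complete metric $\Theta(\upsilon,\varsigma)=q^{-\phi(\upsilon\wedge\varsigma)}$ of $\bT$ by $q^{-\phi(g)}$.

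Throughout, $\Gamma$ is a closed subgroup of $\affT$ that is \emph{non-exceptional}: it is not contained in $\ker\phi$ and fixes no point of $\bT$. We adopt the normalization $\phi(\Gamma)=\ZZ$ of \cite{Br}. Fix $s\in\Gamma$ with $\phi(s)=1$, let $\alpha\in\bT$ be its fixed end, and take the origin $o$, of height $0$, on the geodesic $\overline{\alpha\omega}$. Set
\[ o_n=s^no,\qquad V_n=\{g\in\Gamma: go_n=o_n\},\qquad K=\bigcap_{n\in\ZZ}V_n . \]
The $V_n$ are open profinite subgroups that decrease with $n$, and their union is $\horg=\Gamma\cap\ker\phi$. The compact group $K$ of \emph{rotations} is normalized by $s$, and $\Gamma_\alpha=K\rtimes\langle s\rangle$ is the stabilizer of $\alpha$. Let $m_K$ be the Haar probability of $K$.

One says that $g\to\beta\in\partial\TT$ if $go\to\beta$. The boundary of $\Gamma$ is $\partial\Gamma=\{\omega\}\cup\bG$, where $\bG=\Gamma\alpha\cong\horg/K$. Thus $g\mapsto(g^{-1}\alpha,\phi(g))$ identifies $K\backslash\Gamma$ with $\bG\times\ZZ$. Finally put
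\[ a(g)=d(o,o\wedge go),\qquad b(g)=d(go,o\wedge go)=a(g^{-1}), \]
so that $\phi=b-a$ and $|g|:=d(o,go)=a(g)+b(g)$.

\subsection{Random walks and the moment condition}

Let $\mu$ be a probability measure whose support generates a dense subgroup of $\Gamma$. \emph{This is our only standing hypothesis.} Let $X_1,X_2,\dots$ be independent with law $\mu$, and
\[ R_n=X_1\cdots X_n,\qquad S_n=\phi(R_n),\qquad g*U(A)=\sum_{n\ge0}\PP[gR_n\in A]. \]
With $\sigma(t)=\int\phi^+\min(\phi^+,t)\,d\mu$ and the convention $0/0=0$, consider the condition
\begin{equation}\tag{M}
\EE|X_1|<\infty\quad\text{and}\quad
\begin{cases}\text{either }\mu(\phi)<0,\\[2pt]
\text{or }\mu(\phi)=0\text{ and }\displaystyle\int\frac{a(g)^2}{\sigma(a(g))}\,\mu(dg)<\infty.\end{cases}
\end{equation}
If $\phi(X_1)$ is centered with finite variance, (M) just says that $\EE|X_1|^2<\infty$.

Let $l=\inf\{n\ge1:S_n<0\}$ and $h=\EE[-S_l]$, with $h=\infty$ if $\PP[l=\infty]>0$. Under (M), $h$ is finite and the random map $R_l^{-1}$ has a unique stationary probability $m_l$ on $\bG$ (Proposition \ref{ladder}). Following \cite{BBE,Br}, we then set
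\begin{equation}\label{defm}
m(f)=\frac1h\int\EE\Big[\sum_{k=0}^{l-1}f(R_k^{-1}\upsilon)\Big]m_l(d\upsilon).
\end{equation}
Let $\nu_\alpha$ be the left $K$-invariant measure on $\Gamma$ whose image on $\bG\times\ZZ$ is the product of $m$ and the counting measure $m_\ZZ$. It is left $\Gamma_\alpha$-invariant, and it is the measure written $m_{\langle s\rangle}*\widehat{\overline m}$ in \cite{Br}.

\subsection{The renewal theorem}

A \emph{period} of a measure $\nu$ on $\Gamma$ is an element $\gamma$ such that $\gamma*\nu=\nu$. Limits of measures are vague limits.

\begin{thm}\label{A}
\begin{enumerate}
\item For every $\mu$, $\lim_{g\to\omega}g*U=0$.
\item If \textup{(M)} fails, then $\lim_{g\to\infty}g*U=0$.
\item If \textup{(M)} holds, there is a non-zero Radon measure $\nu$, with $m_K*\nu=\nu_\alpha$, such that for every $\gamma\in\Gamma$ the set of accumulation points of $g*U$ as $g\to\gamma\alpha$ is
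\[ \{\gamma k*\nu: k\in K\}. \]
The periods of $\nu$ form a group $P=H\rtimes\langle t\rangle$, where $H$ is a closed subgroup of $K$ and $t\in Ks$. The set of all limit measures is homeomorphic to the one-point compactification of $\Gamma/P$.
\end{enumerate}
\end{thm}

So, under (M), the kernel extends continuously to $\partial\Gamma$ exactly when $H=K$, and its value at $\gamma\alpha$ is then $\gamma*\nu_\alpha$. The second theorem determines $H$. Call \emph{frame} a sequence $(g_n)_{n\in\ZZ}$ with $g_n\in Ks^n$, and let
\[ w(n)=\EE\,\#\{0\le k<l: S_k<n\}\qquad(n\ge1). \]
Under (M) we shall see that $w(n)\asymp1$ if $\mu(\phi)<0$, and $w(n)\asymp n/\sigma(n)$ if $\mu(\phi)=0$.

\begin{thm}\label{B}
\begin{enumerate}
\item Assume \textup{(M)}. A compact open subgroup $O$ of $\Gamma$ contains a $K$-conjugate of $H$ if and only if, for some frame,
\begin{equation}\label{series}
\sum_{n\ge1}w(n)\,\mu\{x: g_n\,x\,g_{n+\phi(x)}^{-1}\notin O\}<\infty .
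\end{equation}
Hence the kernel extends continuously to $\partial\Gamma$ if and only if this series diverges for all frames and all $O$ that do not contain $K$.
\item If $\mu$ is spread out, the kernel extends continuously to $\partial\Gamma$.
\item The kernel extends continuously for every $\mu$ generating $\Gamma$ if and only if $K$ has a basis of open subgroups normalized by $s$. Otherwise the extension fails for some symmetric $\mu$ with compact support.
\item If $\Gamma=\affT$, every closed subgroup $P\subset\Gamma_\alpha$ with $\phi(P)=\ZZ$ is the group of periods of a limit measure of some symmetric $\mu$ with compact support. For $P=\langle s\rangle$ the support can be taken finite.
\end{enumerate}
\end{thm}

The condition in (3) holds when $\Gamma_\alpha$ is Abelian. Thus on the affine group of a local field, and on the closure of the lamplighter group, the continuous extension to all of $\partial\Gamma$ holds with no further hypothesis. In the last example of (4), by contrast, there is a Cantor set of limit measures above each end of $\bT$.

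Let us indicate the line of the proof. For spread out measures, \cite{El,Br} rely on the uniform continuity of $g*U$ under right translations of $g$, which is not available here. Near $\omega$ we use instead an $\ell^2$ estimate for the Green function on the vertices. Near $\alpha$ we use a convexity argument for a rotation invariant norm. Its conclusion resembles Csisz\'ar's theorem \cite{Cs} that infinite convolution products on a compact group converge after centering.

\section{Preliminary results and a Hardy inequality}

The letter $c$ denotes finite constants that depend only on $\mu$ and on the choices made above. For $\psi:\ZZ\to\mathbb R$ let $\|\nabla\psi\|^2=\sum_i(\psi(i)-\psi(i-1))^2$. If $\psi$ vanishes near $-\infty$, summing $\psi(i)^2-\psi(i-1)^2$ over $i\le n$ gives the classical inequality
\begin{equation}\label{agmon}
\psi(n)^2\le2\|\nabla\psi\|\Big(\sum_{i\le n}\psi(i)^2\Big)^{1/2}.
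\end{equation}

\subsection{A Hardy inequality}

Split the tree into the layers
\[ T_n=\{x\in\TT: x\wedge o=o_{-n}\}\qquad(n\ge0), \]
and let $r(x)=d(x,x\wedge o)$. The union $T_{\le n}$ of the layers of index at most $n$ is the cone $C_{o_{-n}}$. For $g\in\Gamma$, $a=a(g)$ and $b=b(g)$, we have
\begin{equation}\label{layers}
g^{-1}T_n=T_{n+\phi(g)}\ \ (n>a),\qquad g^{-1}T_{\le a}=T_{\le b},\qquad g^{-1}T_{<a}\subset T_b,
\end{equation}
and in the first case $g^{-1}$ preserves $r$. The first two relations hold because $g^{-1}o_{-n}=o_{-n-\phi(g)}$ for $n\ge a$. For the third, if $a\ge1$, then $g^{-1}o_{-a+1}$ is a son of $o_{-b}$, and it differs from $o_{-b+1}$ when $b\ge1$, by the definition of $o\wedge go$.

For $f:\TT\to\mathbb R$ let $\|f\|_A$ be the $\ell^2$ norm on $A\subset\TT$, and put
\[ D_f(g)=\|f\circ g-f\|_\TT,\qquad \cE(f)=\int D_f^2\,d\mu,\qquad F_f(n)=\|f\|_{T_n},\qquad N_f(n)=\|f\|^2_{T_{\le n}}, \]
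with $F_f(n)=0$ for $n<0$.

\begin{prop}\label{hardy}
There are constants $c_n$ and $c$ such that for all $f\in\ell^2(\TT)$
\[ N_f(n)\le c_n\cE(f),\qquad \|\nabla F_f\|^2\le c\,\cE(f),\qquad \int N_f(b(g))\,\mu(dg)\le c\,\cE(f). \]
\end{prop}

\begin{proof}
We drop the index $f$. The function $D$ is symmetric and subadditive, and $\|f\|_A\le\|f\|_{gA}+D(g)$. If $\lambda$ is the average of $\mu$ and its image under inversion, then $\int D^2d\lambda^{(k)}\le k^2\cE(f)$. Every non-empty open set $B\subset\Gamma$ is charged by some $\lambda^{(k)}$, so
\begin{equation}\label{open}
\inf_{g\in B}D(g)^2\le c_B\,\cE(f).
\end{equation}

Take $\gamma\in\Gamma$ with $\gamma\alpha\ne\alpha$. It is enough to prove the first inequality when $n$ is so large that $\alpha$ and $\gamma\alpha$ lie below $o_{-n}$. Let $C=T_{\le n}$. For large $k$, the cones $s^kC$ and $\gamma s^kC$ are disjoint and contained in $C$. On one of them $f$ has norm at most $\|f\|_C/\sqrt2$. Therefore
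\[ (1-1/\sqrt2)\|f\|_C\le\max\{D(g),D(g')\} \]
whenever $g$ and $g'$ agree at $o_{-n}$ with $s^k$ and $\gamma s^k$ respectively. These are open conditions, so (\ref{open}) gives the first inequality.

If $go=o_1$, then $g^{-1}T_n=T_{n+1}$ for $n\ge1$, whence $\sum_{n\ge1}(F(n+1)-F(n))^2\le D(g)^2$. The second inequality follows from (\ref{open}) and the bound on $N(1)$.

Now let $g$ be arbitrary. The last relation in (\ref{layers}), for $g$ and for $g^{-1}$, gives $\|f\|_{T_{<a}}\le F(b)+D(g)$ and $\|f\|_{T_{<b}}\le F(a)+D(g)$. Thus
\[ N(a)+N(b)\le3F(a)^2+3F(b)^2+4D(g)^2 . \]
By (\ref{agmon}), $F(n)^2\le\frac16N(n)+6\|\nabla F\|^2$. Hence $N(b)\le72\|\nabla F\|^2+8D(g)^2$, and it remains to integrate.
\end{proof}

We apply this to the Green function $u(x)=\sum_n\PP[R_no=x]$. \emph{From now on $F=F_u$ and $N=N_u$.}

\begin{lem}\label{green}
The quantities $N(n)$, $\|\nabla F\|$ and $\int N(b(g))\mu(dg)$ are finite. Moreover, for all $g,\gamma\in\Gamma$,
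\begin{equation}\label{max}
g*U(\gamma V_0)=u(g^{-1}\gamma o)\le u(o)<\infty .
\end{equation}
\end{lem}

\begin{proof}
For $\frac12\le\theta<1$, the summable function $u_\theta(x)=\sum_n\theta^n\PP[R_no=x]$ satisfies $u_\theta(x)=1_{\{o\}}(x)+\theta\,\EE u_\theta(X_1^{-1}x)$. Multiplying by $u_\theta(x)$ and summing, we get
\[ (1-\theta)\|u_\theta\|_\TT^2+\tfrac\theta2\cE(u_\theta)=u_\theta(o)\le(c_0\cE(u_\theta))^{1/2}. \]
So $\cE(u_\theta)$ is bounded. Apply Proposition \ref{hardy}, let $\theta\uparrow1$ and use Fatou's lemma. The inequality $u\le u(o)$ is the maximum principle for the Markov chain $R_n^{-1}x$.
\end{proof}

\subsection{A killed height process}

Given $n\in\ZZ$, we write $M_k=n+S_k$ for the height process started at $n$. For $n\ge1$ let
\[ \tau_n=\inf\{k\ge1: a(X_k)\ge M_{k-1}\},\qquad G(n,i)=\EE\,\#\{0\le k<\tau_n: M_k=i\}. \]
For $k<\tau_n$ we have $M_k\ge1$, and by (\ref{layers}) $R_k^{-1}$ maps $T_n$ onto $T_{M_k}$ and preserves $r$ on it.

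\begin{lem}\label{local}
For all $n,i\ge1$, $G(n,i)$ is finite and $G(n,i)^2\le c\sum_{j\le i}G(n,j)$.
\end{lem}

\begin{proof}
First let $n=i$. For $\theta<1$ put $\psi(j)=\sum_k\theta^k\PP[k<\tau_i,M_k=j]$. If $p$ is the law of $S_1$, then
\[ \psi(j)\le1_{\{i\}}(j)+\theta\sum_yp(y)\psi(j-y). \]
So the summable function $\psi$ has its maximum at $i$. Multiplying by $\psi(j)$ and summing gives $\sum_{y,j}p(y)(\psi(j)-\psi(j-y))^2\le2\psi(i)$. As the support of $p$ generates $\ZZ$, it follows that $\|\nabla\psi\|^2\le c\psi(i)$. By (\ref{agmon}),
\[ \psi(i)^4\le c\,\psi(i)\sum_{j\le i}\psi(j)^2\le c\,\psi(i)^2\sum_{j\le i}\psi(j). \]
In particular $\psi(i)\le ci$. Letting $\theta\uparrow1$ settles the case $n=i$. In general, let $\pi\le1$ be the probability of visiting $i$ before $\tau_n$. Then $G(n,i)=\pi G(i,i)$ and $G(n,j)\ge\pi G(i,j)$, which gives the result.
\end{proof}

\subsection{Ladder variables}

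Let $v_-(y)$ be the probability that $-y$ is a strict descending ladder value of $(S_k)$, with $v_-(0)=1$ and $v_-(y)=0$ for $y<0$. The renewal theorem on $\ZZ$ \cite{Fe} gives
\begin{equation}\label{ren}
\lim_{y\to\infty}v_-(y)=1/h\qquad(=0\text{ if }h=\infty).
\end{equation}
There is no periodicity when $h<\infty$. Indeed, a common divisor of the values of $S_l$ divides every negative step. It also divides every other step, since that step can be followed by negative ones until time $l$.

Let $\zeta_j=\inf\{k\ge0: M_k\le j\}$. Given Borel sets $B_i\subset\Gamma$, say that step $k$ is \emph{bad} if $X_k\in B_{M_{k-1}}$. For $n>j\ge0$, let $\beta(n,j)$ be the probability that one of the steps $1,\dots,\zeta_j$ is bad when $M_0=n$.

\begin{lem}\label{bad}
Suppose $h<\infty$. Then $1\le w(i)\le ci$ and $w(i+1)/w(i)\to1$. Moreover:
\begin{enumerate}
\item if $\sum_{i\ge1}w(i)\mu(B_i)<\infty$, then $\lim_{j\to\infty}\sup_{n>j}\beta(n,j)=0$;
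\item otherwise $\lim_{n\to\infty}\beta(n,j)=1$ for every $j\ge0$.
\end{enumerate}
\end{lem}

\begin{prop}\label{ladder}
Condition \textup{(M)} is equivalent to
\begin{equation}\label{L}
h<\infty\quad\text{and}\quad\sum_{i\ge1}w(i)\,\mu\{a\ge i\}<\infty .
\end{equation}
When it holds, $w$ has the order stated before Theorem \ref{B}, and $R_l^{-1}$ has a unique stationary probability on $\bG$.
\end{prop}

Both statements are proved in the Appendix.

\section{Limit measures and their periods}

\subsection{Limit near $\omega$}

\begin{prop}\label{omega}
Let $T_{n,\varrho}=\{x\in T_n: r(x)\ge\varrho\}$. Then
\[ \lim_{\varrho\to\infty}\ \sup_{n\ge0}\|u\|_{T_{n,\varrho}}=0 . \]
If \textup{(M)} fails, then also $\lim_{n\to\infty}\|u\|_{T_n}=0$.
\end{prop}

\begin{proof}
Since $N(0)<\infty$, we may suppose $n\ge1$. Write $\tau=\tau_n$. For $x\in T_n$, the chain $R_k^{-1}x$ does not visit $o$ before time $\tau$, so $u(x)=\EE[u(R_\tau^{-1}x);\tau<\infty]$. On $[\tau<\infty]$ the pair $(M_{\tau-1},X_\tau)$ has law $G(n,i)1_{[i\le a(g)]}\mu(dg)$. In particular
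\[ Z(g)=\sum_{i\le a(g)}G(n,i)\quad\text{satisfies}\quad\int Z\,d\mu\le1 . \]
As $R_{\tau-1}^{-1}$ maps $T_{n,\varrho}$ bijectively onto $T_{M_{\tau-1},\varrho}$, Minkowski's inequality gives
\[ \|u\|_{T_{n,\varrho}}\le\int I\,d\mu,\qquad I(g)=\sum_{i=1}^{a(g)}G(n,i)\,\|u\|_{g^{-1}T_{i,\varrho}} . \]

We treat the term $i=a$ separately. By (\ref{layers}), $g^{-1}T_a\subset T_{\le b}$, whereas the sets $g^{-1}T_i$ with $i<a$ are disjoint subsets of the single layer $T_b$. So, by the Cauchy--Schwarz inequality,
\[ I(g)\le G(n,a)N(b)^{1/2}+\Big(\sum_{i<a}G(n,i)^2\Big)^{1/2}F(b). \]
Lemma \ref{local} gives $G(n,i)\le cZ(g)^{1/2}$ for $i\le a$. Lemma \ref{green} and (\ref{agmon}) give $F(b)\le cN(b)^{1/4}$. Hence
\[ I\le c\,Z^{1/2}N(b)^{1/2}+c\,Z^{3/4}N(b)^{1/4}. \]
Let $\eta_L=\int_{|g|>L}N(b(g))\mu(dg)$, which tends to $0$ as $L\to\infty$ by Lemma \ref{green}. By H\"older's inequality, the integral of $I$ over $[|g|>L]$ is at most $c(\eta_L^{1/2}+\eta_L^{1/4})$.

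If $|g|\le L$, all the sets $g^{-1}T_{i,\varrho}$ in the definition of $I(g)$ lie in
\[ E_{L,\varrho}=\{x\in T_{\le L}: d(o,x)\ge\varrho-L\}. \]
We obtain
\begin{equation}\label{key}
\|u\|_{T_{n,\varrho}}\le c(\eta_L^{1/2}+\eta_L^{1/4})+\PP[\tau_n<\infty,\,|X_{\tau_n}|\le L]\;\|u\|_{E_{L,\varrho}} .
\end{equation}
Since $N(L)<\infty$, the last norm tends to $0$ as $\varrho\to\infty$. Letting $\varrho$ and then $L$ go to infinity proves the first assertion.

Suppose now that (M) fails. By (\ref{key}) with $\varrho=0$, it suffices to show that the probability in (\ref{key}) tends to $0$ as $n\to\infty$, for each $L$. Its event implies $M_{\tau-1}\le L$, hence $\zeta_L<\tau$ and $1\le M_{\zeta_L}\le L$. If $h=\infty$, its probability is at most $\sum_{i=1}^Lv_-(n-i)$, which tends to $0$ by (\ref{ren}). If $h<\infty$, the series in (\ref{L}) diverges, and $\PP[\zeta_L<\tau_n]\to0$ by Lemma \ref{bad}(2) with $B_i=\{a\ge i\}$.
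\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1) and (2)]
A compact set is covered by finitely many cosets $\gamma V_0$, so we may use (\ref{max}). If $g\to\omega$, then $r(g^{-1}\gamma o)=d(\gamma o,\gamma o\wedge go)\to\infty$, and (1) follows. If (M) fails, then $u$ vanishes at infinity on $\TT$, because the norms $\|u\|_{T_n}$ are finite and tend to $0$. This gives (2).
\end{proof}

\subsection{Limits near $\bT$}

In this sub-section we assume (M).

\subsubsection{Convergence up to a rotation}

Let $\cM$ be the set of Radon measures $\nu$ on $\Gamma$ such that $\nu(\gamma V_0)\le u(o)$ for all $\gamma$. It is convex and vaguely compact, it contains every $g*U$, and the left action $\Gamma\times\cM\to\cM$ is continuous. Enumerate the compact open subsets $A_1,A_2,\dots$ of $\Gamma$ and define, on the linear span of $\cM$,
\[ \|\nu\|^2=\sum_{i\ge1}\frac{2^{-i}}{(1+\sup_{\nu'\in\cM}\nu'(A_i))^2}\int_K\big(k*\nu(A_i)\big)^2m_K(dk). \]
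This norm comes from a scalar product and is $K$-invariant. On $\cM$ it is at most $1$ and defines the vague topology.

The sets $\Omega_J=\{g: go\in C_{o_J}\}=\bigcup_{n\ge J}V_Js^n$ are the traces on $\Gamma$ of a basis of neighborhoods of $\alpha$. Put $\Lambda_n=s^n*U$. Since the compact groups $V_J$ decrease to $K$, uniform continuity of the action on $V_0\times\cM$ gives
\begin{equation}\label{rot}
\lim_{J\to\infty}\ \sup_{g\in\Omega_J}\mathrm{dist}(g*U,\,K*\Lambda_{\phi(g)})=0 .
\end{equation}

Below, $o(1)$ denotes a quantity that tends to $0$ as $j\to\infty$, uniformly in $n>j$ and $g\in Ks^n$. The height process starts at $n$, so $M_k=\phi(gR_k)$. If $\gamma\in\Omega_J$ and $a(x)\le\phi(\gamma)-J$, then $\gamma x\in\Omega_J$. Hence (\ref{L}) and Lemma \ref{bad}(1), with $B_i=\{a>i-J\}$, show that for each fixed $J$
\begin{equation}\label{stay}
\PP[gR_k\in\Omega_J\text{ for all }k\le\zeta_j]=1-o(1).
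\end{equation}

\begin{lem}\label{const}
For every $\eps>0$, \ $\PP\big[\max_{k\le\zeta_j}\|gR_k*U-g*U\|>\eps\big]=o(1)$.
\end{lem}

\begin{proof}
Let $\psi_n=\|\Lambda_n\|^2=\|g*U\|^2$, and let $\tau\le\zeta_j$ be a stopping time. For a compact set $A$, the strong Markov property gives
\[ 0\le g*U(A)-\EE[gR_\tau*U(A)]\le\PP[\exists k<\zeta_j: gR_k\in A]\ \sup_{\nu\in\cM}\nu(A). \]
The right side is $o(1)$ by (\ref{stay}), since $A$ misses $\Omega_J$ for large $J$. Thus $\|g*U-\EE[gR_\tau*U]\|=o(1)$. By (\ref{rot}) and (\ref{stay}), $\EE\|gR_\tau*U\|^2=\EE\psi_{M_\tau}+o(1)$. Expanding the square, we find, uniformly in $\tau$,
\begin{equation}\label{var}
\EE\|gR_\tau*U-g*U\|^2=\EE\psi_{M_\tau}-\psi_n+o(1).
\end{equation}

We claim that $\psi_n$ converges as $n\to\infty$. By (\ref{ren}), for $i\ge0$,
\begin{equation}\label{over}
\lim_{n\to\infty}\PP[M_{\zeta_j}=j-i]=\pi_i:=\PP[-S_l>i]/h ,
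\end{equation}
where $\sum_i\pi_i=1$ and $\pi_0=1/h$. Let $\bar\psi=\limsup\psi_n$. Take $\tau=\zeta_j$ in (\ref{var}), whose left side is non-negative, and let $n\to\infty$ along a sequence with $\psi_n\to\bar\psi$. This yields
\[ \pi_0(\bar\psi-\psi_j)\le\sum_{i\ge1}\pi_i(\psi_{j-i}-\bar\psi)+o(1). \]
The upper limit of the right side as $j\to\infty$ is at most $0$. So $\psi_j\to\bar\psi$.

By (\ref{stay}), the right side of (\ref{var}) is therefore $o(1)$, uniformly in $\tau$. To conclude, take for $\tau$ the minimum of $\zeta_j$ and the first $k$ with $\|gR_k*U-g*U\|>\eps$, and apply Chebyshev's inequality.
\end{proof}

\begin{prop}\label{orbit}
Let $\nu$ be an accumulation point of $\Lambda_n$ as $n\to\infty$. The set of accumulation points of $g*U$ as $g\to\alpha$ is $K*\nu$. Each of them is the limit of $g_n*U$ for some frame.
\end{prop}

\begin{proof}
Fix $\eps>0$, and choose $J$ such that the supremum in (\ref{rot}) is at most $\eps$. Let $j$ be large, and then $n$ large. By (\ref{stay}), (\ref{over}) and Lemma \ref{const}, with positive probability the element $\gamma=s^nR_{\zeta_j}$ satisfies
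\[ \phi(\gamma)=j,\qquad\gamma\in\Omega_J,\qquad\|\gamma*U-\Lambda_n\|\le\eps . \]
So $\mathrm{dist}(\Lambda_n,K*\Lambda_j)\le2\eps$. Passing to the limit along a subsequence in $n$, and using the invariance of the norm, we get $\mathrm{dist}(\Lambda_j,K*\nu)\le2\eps$ for all large $j$. Thus $\mathrm{dist}(\Lambda_j,K*\nu)\to0$.

By (\ref{rot}), all accumulation points at $\alpha$ lie in $K*\nu$. Conversely, there are $k_j\in K$ with $k_j*\Lambda_j\to\nu$, and then $kk_js^j*U\to k*\nu$ for each $k\in K$.
\end{proof}

\subsubsection{Characterization}

We identify the average of these limits by the renewal equality of Babillot, Bougerol and \'Elie \cite{BBE}, used as in \cite{Br}.

\begin{prop}\label{mean}
One has $m_K*\nu=\nu_\alpha$. In particular $m$ is a Radon measure and $\nu\ne0$.
\end{prop}

\begin{proof}
On $K\backslash\Gamma=\bG\times\ZZ$ the walk becomes the chain $(R_k^{-1}\upsilon,i+S_k)$. Let $Q$ be its transition kernel at time $l$, and let $\lambda$ be the restriction of $h^{-1}m_l\times m_\ZZ$ to the heights $i\le0$. Define a probability measure by
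\[ \rho(f)=\frac1h\int\EE\Big[\sum_{i=1}^{-S_l}f(R_l^{-1}\upsilon,i+S_l)\Big]m_l(d\upsilon). \]
Since $m_l\times m_\ZZ$ is $Q$-invariant, $\lambda=\rho+\lambda Q$. As $\lambda Q^k$ lives on the heights $i\le-k$, it follows that $\lambda=\sum_{k\ge0}\rho Q^k$.

Let $f\ge0$ be continuous with compact support on $K\backslash\Gamma$, and view it also as a function on $\Gamma$. Let $\Phi(\upsilon,i)$ be its potential, that is, $g*U(f)$ for any $g$ above $(\upsilon,i)$. Cutting the path at the ladder times gives
\[ \int\Phi(\upsilon,i+j)\,\rho(d\upsilon,di)=\frac1h\sum_{i\le j}\int\EE\Big[\sum_{k=0}^{l-1}f(R_k^{-1}\upsilon,i+S_k)\Big]m_l(d\upsilon). \]
As $j\to\infty$, the right side increases to $(m\times m_\ZZ)(f)$. The function $\Phi$ is bounded, and $\Phi(\upsilon,i+j)=s^jg*U(f)\to\nu(f)$ by Proposition \ref{orbit}, because $s^jg\to\alpha$ and $f$ is $K$-invariant. So the left side tends to $\nu(f)$.
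\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(3)]
The first assertion follows from Propositions \ref{orbit} and \ref{mean} by left translation. With part (1) of the theorem, it implies that $\gamma*\nu\to0$ when $\gamma\alpha\to\omega$.

The measure $s*\nu$ is an accumulation point at $\alpha$, so it belongs to $K*\nu$. Hence the closed group $P$ contains some $t\in Ks$. If an element $\gamma\in P$ did not fix $\alpha$, then $t^{-n}\gamma\alpha\to\omega$ and $\nu=t^{-n}\gamma*\nu\to0$, which is false. So $P\subset\Gamma_\alpha$, and $P=H\rtimes\langle t\rangle$ with $H=P\cap K$.

Since $\Gamma_\alpha/P$ is compact, $\gamma P$ goes to infinity in $\Gamma/P$ exactly when $\gamma\alpha\to\omega$. Thus $\gamma P\mapsto\gamma*\nu$, $\infty\mapsto0$ is a continuous bijection from a compact space onto the set of limit measures, hence a homeomorphism.
\end{proof}

\subsection{Periods and continuous extension}

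Given a frame, set $\chi_n(x)=g_nxg_{n+\phi(x)}^{-1}$, so that $\chi_n(xy)=\chi_n(x)\chi_{n+\phi(x)}(y)$. Given also a compact open subgroup $O$, we use Lemma \ref{bad} with $B_i=\{x:\chi_i(x)\notin O\}$. Starting from height $n$, none of the steps $1,\dots,\zeta_j$ is bad if and only if
\begin{equation}\label{good}
g_nR_k\in O\,g_{M_k}\quad\text{for all }k\le\zeta_j .
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}(1)]
Suppose that $O$ contains a $K$-conjugate of $H$. Replacing $\nu$ by another point of $K*\nu$, we may assume $H\subset O$. Choose a frame with $g_n*U\to\nu$. There are $J$ and $\eps>0$ such that
\[ \gamma\in\Omega_J\ \text{ and }\ \|\gamma*U-\nu\|\le\eps\quad\Longrightarrow\quad\gamma\in O\,g_{\phi(\gamma)} . \]
Otherwise there would be $\gamma_i\to\alpha$ with $\gamma_i*U\to\nu$ and $\gamma_ig_{\phi(\gamma_i)}^{-1}\notin O$. The latter elements would accumulate at some $k\in K\setminus O$ with $k*\nu=\nu$, contradicting $H\subset O$. By (\ref{stay}) and Lemma \ref{const}, there is then $j$ such that (\ref{good}) has probability at least $1/2$ for all large $n$. Lemma \ref{bad}(2) gives (\ref{series}).

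Conversely, assume (\ref{series}), and let $\nu'\in K*\nu$ be an accumulation point of $g_n*U$. We show that all its periods in $K$ belong to $O$. Choose $V=V_{-z}$ with $z$ so large that $\kappa=\nu_\alpha(V)>0$. The sets $s^iV$ are left $K$-invariant, so $\nu'(s^iV)=\nu_\alpha(s^iV)=\kappa$ for every $i$.

Let $E_i=s^iV\setminus Og_i$, a compact open set. On the event (\ref{good}), the walk $g_nR_k$ does not visit $E_i$ up to time $\zeta_j$. At that time its height is at most $j$. Hence, for $n>j$,
\[ g_n*U(E_i)\le\beta(n,j)\sup_{\gamma\in\Gamma}\gamma*U(V)+\sup_{\phi(\gamma)\le j-i}\gamma*U(V). \]
By Lemma \ref{bad}(1), we can fix $j$ so that the first term is at most $\kappa/6$ for all $n>j$. By Theorem \ref{A}(1), we can then fix $i$ so that the second is at most $\kappa/6$. So $\nu'(E_i)\le\kappa/3$ and $\nu'(s^iV\cap Og_i)\ge2\kappa/3$. Any $k\in K\setminus O$ maps the second set into the first, and therefore is not a period of $\nu'$.

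The last assertion follows because $H$ is the intersection of the open subgroups of $V_0$ that contain it.
\end{proof}

If (M) fails, the kernel extends continuously by $0$. So we may assume (M) when proving that an extension exists. For a frame and a subgroup $O$ satisfying (\ref{series}), let
\[ \Gamma_O=\{x\in\Gamma:\chi_n(x)\in O\text{ for all large }n\}. \]
This is a Borel subgroup, and $\mu(\Gamma_O)=1$ by the Borel--Cantelli lemma.

\begin{lem}\label{gammaO}
If $\Gamma_O$ is open, then $K\subset O$.
\end{lem}

\begin{proof}
The group $\Gamma_O$ is then closed and contains the support of $\mu$, so it equals $\Gamma$. Hence $m_K\{k: g_nkg_n^{-1}\in O\}\to1$. Conjugation by $g_n$ preserves $m_K$, so $m_K(K\cap O)=1$ and $K\subset O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
All convolution powers of $\mu$ are carried by $\Gamma_O$. If $\mu$ is spread out, this subgroup has positive Haar measure, so it is open by the Steinhaus--Weil theorem. Apply Lemma \ref{gammaO} and part (1).
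\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(3)]
Suppose that $K$ has a basis as stated and that (\ref{series}) holds. Choose successively an open normal subgroup $O'\subset O$ of $V_0$, an open subgroup $K'\subset O'$ of $K$ normalized by $s$, and an open normal subgroup $O''\subset O'$ of $V_0$ with $O''\cap K\subset K'$. The compact open groups $W_j=K'O''\cap V_j$ decrease to $K'$, and so do the groups $sW_js^{-1}$. For large $j$ the latter lie in $K'O''$, and so $sW_js^{-1}\subset W_j\subset O'$. It follows that $g_nW_jg_n^{-1}\subset O'$ for all $n\ge0$. Thus $\Gamma_O\supset W_j$ is open, and we conclude as before.

Suppose now that $K$ has no such basis. There is then an open normal subgroup $O_1$ of $V_0$ that contains no open subgroup of $K$ normalized by $s$. Consider the continuous homomorphism
\[ \iota:V_0\to(V_0/O_1)^{\mathbb N},\qquad\iota(x)=(s^nxs^{-n}O_1)_{n\ge0}. \]
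Its image $\Sigma$ is a compact group that is stable under the shift.

We claim that, for some $p$, the eventually $p$-periodic sequences are dense in $\Sigma$. The argument is that of Kitchens \cite{Ki}. Let $\Sigma_k$ be the group of words of length $k$ that occur in $\Sigma$. The letters that can follow a word of $\Sigma_k$ form a coset of the group of letters that can follow the identity word. These finite groups decrease with $k$, so they are constant from some $k_0$ on. Thus a word of length at least $k_0$ has the same followers as its suffix of length $k_0$. Fix one follower for each word of $\Sigma_{k_0}$. Iterating this rule extends every long word to an element of $\Sigma$ that is eventually periodic, with period at most $|\Sigma_{k_0}|$. This proves the claim with $p=|\Sigma_{k_0}|!$.

Let $W$ be the closed subgroup of those $x\in V_0$ for which $\iota(x)$ is $p$-periodic. It does not contain $K$. Otherwise $K_1=K\cap\ker\iota\subset O_1$ would be open in $K$, and the inclusion $sK_1s^{-1}\subset K_1$ would be an equality by comparison of indices. Choose an open subgroup $O\supset W$ of $V_0$ that does not contain $K$.

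The map $\iota:V_0\to\Sigma$ is open. By the claim, there are thus a dense sequence $(x_i)$ in $V_0$ and integers $n_i\ge1$ such that $s^nx_is^{-n}\in W$ for $n\ge n_i$. Let $\mu$ be proportional to
\[ \delta_s+\delta_{s^{-1}}+\sum_{i\ge1}2^{-i}n_i^{-2}(\delta_{x_i}+\delta_{x_i^{-1}}). \]
This measure is symmetric, has compact support, generates $\Gamma$ and satisfies (M). Since $w(n)\le cn$, the series (\ref{series}) converges for the frame $g_n=s^n$. By part (1), there is no continuous extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(4)]
Write $P=H_0\rtimes\langle t\rangle$ with $H_0\subset K$ and $t\in Ks$. Let $\mathfrak S$ be a copy of the symmetric group that permutes the $q$ subtrees below $o$ and fixes all other vertices. The group generated by $\mathfrak S$ and $t$ is the discrete affine group of \cite{BTZ}, for a suitable identification of these subtrees. It is transitive on the vertices, so it contains, for each $x$, elements supported in $C_x$ that permute the sons of $x$ arbitrarily. It is therefore dense in $\affT$.

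Let $\lambda$ be uniform on $\mathfrak S\cup\{t,t^{-1}\}$, and let $\mu=m_{H_0}*\lambda*m_{H_0}$, where $m_{H_0}$ is the Haar probability of $H_0$. This measure is symmetric and satisfies (M). Its support is compact, and finite if $H_0$ is trivial. Let $\nu'$ be an accumulation point of $t^n*U$ as $n\to\infty$.

For $x\in\mathfrak S$ we have $t^nxt^{-n}\to e$. So, for the frame $g_n=t^n$ and any $O\supset H_0$, the series (\ref{series}) has only finitely many non-zero terms. By the proof of part (1), the periods of $\nu'$ in $K$ lie in every such $O$, hence in $H_0$.

Conversely, $U-\delta_e$ is left $H_0$-invariant and $t$ normalizes $H_0$, so all elements of $H_0$ are periods. Finally, Lemma \ref{const} shows that $\|t^nX_1*U-t^n*U\|\to0$ in probability. On the event $[X_1\in tH_0]$, which has positive probability, $t^nX_1*U-t^{n+1}*U=\delta_{t^nX_1}-\delta_{t^{n+1}}\to0$. Hence $t^{n+1}*U-t^n*U\to0$ and $t*\nu'=\nu'$. The group of periods of $\nu'$ is therefore $P$.
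\end{proof}

\section*{Appendix: Proofs on ladder variables}

Let $v_+(y)=\EE\,\#\{0\le k<l: S_k=y\}$, so that $w(i)=\sum_{0\le y<i}v_+(y)$. By the duality lemma \cite[Chapter XII]{Fe}, $v_+$ is the renewal sequence of the weak ascending ladder heights. Likewise, $v_-(y)$ is the mean number of visits to $-y$ before the first weak ascending ladder time.

\subsection*{Proof of Lemma \ref{bad}}

Negative steps have positive probability, so $1\le v_+(0)<\infty$. Being a renewal sequence, $v_+$ is bounded by $v_+(0)$. If $w$ is bounded, then $v_+\to0$. In all cases $v_+(i)/w(i)\to0$, which gives the assertions on $w$.

(1) Cutting the path at the ladder times, we see that the mean number of visits to $i\ge1$ before $\zeta_0$, starting from $n\ge1$, is
\[ G_0(n,i)=\sum_{z=1}^iv_-(n-z)\,v_+(i-z)\le w(i). \]
Hence $\beta(n,j)\le\sum_{i>j}w(i)\mu(B_i)$.

(2) Shifting the indices of the $B_i$ does not affect the convergence of the series, so we may take $j=0$. Suppose that $\beta(n,0)\le1-\delta$, with $\delta>0$, along a sequence $n\to\infty$. We show that the series converges.

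Let $\zeta'$ be the minimum of $\zeta_0$ and the index of the first bad step. Let $G'(n,i)$ be the mean number of visits to $i$ before $\zeta'$, and let $\kappa_n(y)=\PP[M_{\zeta'}=y]$ for $y\ge1$. Then
\[ \sum_{y\ge1}\kappa_n(y)\le\beta(n,0)=\sum_{i\ge1}G'(n,i)\mu(B_i)\le1-\delta . \]
The strong Markov property at $\zeta'$ gives
\[ G'(n,i)=G_0(n,i)-\sum_{y\ge1}\kappa_n(y)G_0(y,i)=\sum_{z=1}^i\xi_n(z)\,v_+(i-z), \]
where $\xi_n(z)=v_-(n-z)-\sum_y\kappa_n(y)v_-(y-z)$. Along a subsequence, $\kappa_n$ converges weakly to a measure $\kappa$ on the compact space $\{1,2,\dots,\infty\}$. By (\ref{ren}),
\[ \xi_n(z)\to\xi(z)=\frac{1-\kappa(\infty)}h-\sum_{z\le y<\infty}\kappa(y)v_-(y-z). \]
As $z\to\infty$, $\xi(z)$ tends to $\xi_\infty=(1-\kappa(\infty))/h\ge\delta/h$. Since $v_+(i-z)/w(i)\to0$ for each fixed $z$,
\[ \lim_nG'(n,i)=\sum_{z=1}^i\xi(z)v_+(i-z)\sim\xi_\infty w(i)\qquad(i\to\infty). \]
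Fatou's lemma now gives $\sum_iw(i)\mu(B_i)<\infty$. \qed

\subsection*{Proof of Proposition \ref{ladder}}

If (\ref{L}) holds, then $a$ is $\mu$-integrable, and so is $\phi^-\le a$. Since $l<\infty$ almost surely, the law of large numbers forces $\mu(\phi)\le0$. Hence $|g|=2a(g)+\phi(g)$ is integrable. So in both directions we may assume $\EE|X_1|<\infty$ and $\mu(\phi)\le0$.

If $\mu(\phi)<0$, then $1\le w\le\EE l<\infty$ and $h=-\mu(\phi)\EE l$. Both conditions hold.

Let $\mu(\phi)=0$. The functions $\sigma(t)$ and $t/\sigma(t)$ are positive and non-decreasing for $t>0$. Chow's theorem \cite{Ch} states that, for a centered walk that is not identically zero, $h<\infty$ if and only if
\[ \int\frac{(\phi^-)^2}{\sigma(\phi^-)}\,d\mu<\infty . \]
As $\phi^-\le a$, condition (M) implies $h<\infty$. We may thus assume $h<\infty$ in both directions.

Let $Y$ be the first weak ascending ladder height. By (\ref{ren}), $\sum_{y=0}^kv_-(y)\asymp k+1$. Duality and summation by parts give, uniformly in $z\ge1$,
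\[ \PP[Y\ge z]=\sum_{y\ge0}v_-(y)\,\mu\{\phi\ge z+y\}\asymp\sum_{y\ge0}\mu\{\phi\ge z+y\}=\int(\phi-z+1)^+d\mu . \]
Summing over $1\le z\le i$, we get $\EE\min(Y,i)\asymp\sigma(i)$. Now $w(i)$ is the mean number of independent copies of $\min(Y,i)$ needed for their sum to reach $i$. Wald's identity gives $i\le w(i)\,\EE\min(Y,i)\le2i$, an estimate of Erickson \cite{Er}. Hence $w(i)\asymp i/\sigma(i)$. By the monotonicity of $\sigma(t)$ and $t/\sigma(t)$, it follows that $\sum_{i=1}^nw(i)\asymp n^2/\sigma(n)$. This proves that (M) and (\ref{L}) are equivalent.

Finally, assume (\ref{L}). The highest vertex of the geodesic from $R_{k-1}o$ to $R_ko$ has height $S_{k-1}-a(X_k)$. So $a(R_l)\le\sum_{k=1}^l(a(X_k)-S_{k-1})^+$, and
\[ \EE\,a(R_l)\le\sum_{y\ge0}v_+(y)\int(a-y)^+d\mu=\sum_{i\ge1}w(i)\,\mu\{a\ge i\}<\infty . \]
Since $S_l<0$, we have $|R_l|\le2a(R_l)$, so $|R_l|$ is integrable. Let $W_1,W_2,\dots$ be independent copies of $R_l^{-1}$. Then $\phi(W_k)\ge1$, $|W_k|/k\to0$ almost surely, and
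\[ \Theta(W_1\cdots W_k\alpha,\,W_1\cdots W_{k+1}\alpha)\le q^{-k+|W_{k+1}|}. \]
Thus $W_1\cdots W_k\alpha$ converges almost surely in $\bG$. By contraction, $W_1\cdots W_k\upsilon$ has the same limit for every $\upsilon\in\bG$. The law of this limit is the unique stationary probability $m_l$. \qed

\end{document}
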